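# A short proof of the Xiao–van der Schaar spectrum-sharing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiao and van der Schaar gave an explicit discount factor above which self-interested users, observing one noisy bit per slot, can share a channel by taking turns and meet their throughput requirements. We prove this from one identity: under their scheduling rule, each user's total discounted charge is the same along every sequence of signals. The identity needs one pigeonhole step and one telescoping sum. Feasibility, the convergence rate and the incentive claims follow by taking expectations. We also show that the claim about energy-saving deviations is false as printed, and prove it with corrected constants.

## 1. Previous results and what is new

The main result of [1] is its Theorem 1, which gives sufficient conditions for a vector of transmission rates to be feasible. Its constructive form is Theorem 3, which asserts that the *longest-distance-first* (LDF) policy is energy-optimal, deviation-proof and exponentially convergent.

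The proofs printed in [1] cover obedient users. The general case is deferred to an online appendix, which I have not seen. A complete proof with the same threshold, for throughput-maximizing users, is in [2], and [3] generalizes it. These are the simplest proofs I know for self-interested users. They determine the admissible continuation payoffs, find the least discount factor at which a simplex of payoffs is self-generating, and invoke the theorem of Abreu, Pearce and Stacchetti [4]. The obedient case goes back to Sorin [5] and Fudenberg and Maskin [6].

**What is new.**

1. Section 3 gives a one-page proof with the same threshold and the same policy. It uses no self-generation theorem, no one-shot deviation principle, and no optimization over continuation payoffs or discount factors. It uses no lemma of [1].
2. The proof treats the objective that users have in [1], namely minimum energy subject to a throughput constraint, against arbitrary deviations.
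3. Section 4 shows that our incentive condition is sharp and that the printed constants need correction. The proof does not depend on that section.

The policy and the threshold are due to [1, 2]. The pigeonhole step extends the greedy argument of [5, 6], and telescoping also underlies [4]. Reading promised utility as a budget is familiar from discounted quotas [7] and chip strategies [8].

## 2. Model and statement

### The model of [1]

There are $n\ge2$ users with discount factor $\delta\in[0,1)$. Put $\varepsilon=1-\delta$. In each slot $t=0,1,\dots$, user $j$ chooses a power $p_j$ from a compact set $\mathcal P_j\subset[0,\infty)$ containing $0$, and obtains throughput
$$r_j=\log_2\Big(1+\frac{g_{jj}p_j}{\sigma_j^2+\sum_{i\ne j}g_{ij}p_i}\Big).$$
Transmitting alone at rate $r$ therefore takes power $\varphi_j(r)=\sigma_j^2(2^r-1)/g_{jj}$.

Each transmitting user raises an alarm if a noisy measurement of its interference plus noise exceeds a threshold. Everyone observes $y^t=1$ if there is an alarm, and $y^t=0$ otherwise. When $i$ transmits alone, the alarm probability $q_i$ does not depend on its power. When nobody transmits, there is no alarm.

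A policy maps signal histories to power profiles. It is *TDMA* if at most one user transmits in each slot. Write
$$\langle z\rangle=\varepsilon\,\mathbb E\sum_{t\ge0}\delta^tz^t,\qquad R_j=\langle r_j\rangle,\qquad P_j=\langle p_j\rangle .$$
User $j$ requires $R_j\ge R_j^{\min}>0$. A policy is *deviation-proof* if no user can unilaterally lower $P_j$ while meeting its requirement.

Fix target rates $r_j^*>0$ with $p_j^*=\varphi_j(r_j^*)\in\mathcal P_j$, and put
$$x_j=R_j^{\min}/r_j^*,\qquad P_j^*=x_jp_j^*.$$
Suppose $i$ transmits at $p_i^*$, user $j\ne i$ uses power $p$, and the others are silent. Denote $j$'s throughput by $s_{ij}(p)$ and the alarm probability by $q_i+\Delta_{ij}(p)$. Then $s_{ij}(0)=\Delta_{ij}(0)=0$.

Finally, put
$$\lambda_j=1/\varphi_j'(r_j^*),\qquad \gamma_j=r_j^*-\lambda_jp_j^*.$$
The strictly concave function $r-\lambda_j\varphi_j(r)$ vanishes at $0$ and has its unique maximum $\gamma_j$ at $r_j^*$. Hence $0<\gamma_j<r_j^*$.

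### The conditions and the policy

Fix numbers $a_{ij}\ge0$ for $i\neq j$, called *stakes*. The choice made in [1] is recalled below. Put
$$\mu_j=\max_{i\ne j}(1-q_i)a_{ij},\qquad K_i=1+q_i\sum_{j\ne i}a_{ij}.$$
The two conditions are
$$\delta\ge\Big(1+\frac{1-\sum_i\mu_i}{\sum_iK_i-1}\Big)^{-1},\tag{C1}$$
$$x\in S:=\Big\{v:\ \sum_jv_j=1,\ \ v_j\ge\mu_j\text{ for all }j\Big\}.\tag{C2}$$
They imply $\delta>0$. Clearing denominators turns (C1) into
$$\sum_i(\varepsilon K_i+\delta\mu_i)\le1.\tag{1}$$

**LDF.** Start with balances $v^0=x$. In slot $t$, schedule a user $i$ maximizing
$$d_i=\frac{v_i^t-\mu_i}{K_i-v_i^t}.$$
Take $d_i=+\infty$ if the denominator is zero, and break ties by index. User $i$ transmits at $p_i^*$ and the others are silent. After the signal, define *charges* and update the balances:
$$c_j^t=a_{ij}(y^t-q_i)\quad(j\ne i),\qquad c_i^t=1-\sum_{j\ne i}c_j^t,\qquad \delta v^{t+1}=v^t-\varepsilon c^t.\tag{2}$$
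Formula (2) combines the four update rules of [1, Algorithm 2].

### The theorem

**Theorem.** *Assume (C1) and (C2).*

**(a) Feasibility and convergence.** *Under LDF, $R_j=R_j^{\min}$ and $P_j=P_j^*$. For every $T$,*
$$0\le R_j^{\min}-\varepsilon\,\mathbb E\sum_{t=0}^T\delta^tr_j^t\le r_j^*\delta^{T+1}.$$

**(b) Throughput incentives.** *Suppose that, for all $i\ne j$ and $p\in\mathcal P_j$,*
$$s_{ij}(p)\le r_j^*\,a_{ij}\Delta_{ij}(p).\tag{3}$$
*Then no unilateral deviation that uses power at most $p_j^*$ in $j$'s own slots raises $R_j$.*

**(c) Energy incentives.** *Suppose that, for all $i\ne j$ and $p\in\mathcal P_j$,*
$$s_{ij}(p)-\lambda_jp\le\gamma_j\,a_{ij}\Delta_{ij}(p).\tag{4}$$
*Then LDF is deviation-proof. If (4) is strict for $p>0$, a user who departs from LDF with positive probability either misses its requirement or spends strictly more energy.*

**(d) Optimality.** *Let $\mathcal E(P_1,\dots,P_n)$ be nondecreasing. Suppose $x$ minimizes*
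$$F(z)=\mathcal E\Big(\big(z_j\varphi_j(R_j^{\min}/z_j)\big)_j\Big)$$
*over a set $X$ of positive probability vectors. Then LDF minimizes $\mathcal E$ among TDMA policies that meet the requirements and whose time shares $\tau_j=\langle\mathbf 1_{p_j>0}\rangle$ satisfy $\tau\le z$ for some $z\in X$.*

Deviations may be randomized and may use private information. The rate-selection program of [1] minimizes $F$ over $z\ge\mu$, with $\mu$ held fixed, so (d) contains the optimality established there. If $x$ minimizes $F$ without this constraint, (d) gives optimality among all TDMA policies that meet the requirements.

The stakes of [1] are $a_{ij}=-1/b_{ij}$, where
$$b_{ij}=\sup_{0\ne p\in\mathcal P_j}\frac{-\Delta_{ij}(p)}{s_{ij}(p)/\bar r_j}$$
and $\bar r_j>0$ is a normalizing constant. The assumption $b_{ij}<0$ is implicit in [1] and explicit in [2].

**Corollary.** *Take these stakes and assume (C1) and (C2).*

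1. *If $\bar r_j=\gamma_j$, the conclusions of (a)–(d) all hold, with (c) in its strict form.*
2. *If $\bar r_j=r_j^*$, as in [2], those of (a), (b) and (d) hold. So does the strict form of (c), provided that for all $i\ne j$,*
$$1+\frac{g_{ij}p_i^*}{\sigma_j^2}\ge\frac{2^{r_j^*}-1}{r_j^*\ln2}.\tag{5}$$

## 3. Proof

**Lemma (budget identity).** *Along every sequence of signals, $v^t\in S$ for all $t$, and*
$$x_j-\varepsilon\sum_{t=0}^{T}\delta^tc_j^t=\delta^{T+1}v_j^{T+1}\in[0,\delta^{T+1}].\tag{6}$$
*In particular, $\langle c_j\rangle=x_j$ however the users behave.*

*Proof.* Suppose $v^t\in S$. Its coordinates sum to $1$, so by (1) some $i$ satisfies
$$v_i^t\ge\varepsilon K_i+\delta\mu_i .$$
This inequality is equivalent to $d_i\ge\varepsilon/\delta$, so it holds for the scheduled user $i$.

That user is charged at most $K_i$, so $\delta v_i^{t+1}\ge\delta\mu_i$. Any other user $j$ is charged at most $(1-q_i)a_{ij}\le\mu_j$, so $\delta v_j^{t+1}\ge\mu_j-\varepsilon\mu_j=\delta\mu_j$. The charges sum to $1$, so the new balances do too. Thus $v^{t+1}\in S$.

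Summing $\varepsilon\delta^tc^t=\delta^tv^t-\delta^{t+1}v^{t+1}$ gives (6). ∎

**Proof of the theorem.** Fix $j$ and let the other users follow LDF. Let $C^t$ be the conditional mean of $c_j^t$, given the past and $j$'s current power $p$. By (2),
$$C^t=\begin{cases}1&\text{if $j$ is scheduled and }p>0,\\ K_j\ge1&\text{if $j$ is scheduled and }p=0,\\ a_{ij}\Delta_{ij}(p)&\text{if $i\ne j$ is scheduled.}\end{cases}$$
The charges are bounded, so the lemma gives $\langle C\rangle=x_j$ for every strategy of $j$.

(a) If $j$ follows LDF, then $C^t$ is the indicator that $j$ is scheduled. Hence $r_j^t=r_j^*C^t$ and $p_j^t=p_j^*C^t$. Take expectations in (6).

(b) In every slot $r_j^t\le r_j^*C^t$, by the power limit in $j$'s own slots and by (3) in the others. Hence $R_j\le r_j^*x_j=R_j^{\min}$.

(c) In every slot
$$r_j^t-\lambda_jp_j^t\le\gamma_jC^t.\tag{7}$$
In $j$'s own slots this holds because $\gamma_j$ is the maximum of $r-\lambda_j\varphi_j(r)$. In the others it is (4). Averaging gives
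$$R_j-\lambda_jP_j\le\gamma_jx_j=R_j^{\min}-\lambda_jP_j^*.$$
So $R_j\ge R_j^{\min}$ forces $P_j\ge P_j^*$. If (4) is strict for $p>0$, then (7) is strict whenever $j$ departs from its prescribed power. This gives the strict form.

(d) Take a competing policy, and $z\in X$ with $\tau\le z$. By Jensen's inequality, and because $\varphi_j(r)/r$ is increasing,
$$P_j\ge\tau_j\varphi_j(R_j^{\min}/\tau_j)\ge z_j\varphi_j(R_j^{\min}/z_j).$$
Its cost is therefore at least $F(z)\ge F(x)$. By (a), LDF has cost $F(x)$. ∎

After any history, the continuation policy is LDF started from $v^t\in S$. So (b) and (c) also hold after every history, with $v^t$ in place of $x$.

**Proof of the corollary.** The definition of $b_{ij}$ gives $s_{ij}\le\bar r_ja_{ij}\Delta_{ij}$. This implies (3) in both cases, and implies strict (4) for $p>0$ when $\bar r_j=\gamma_j$.

Now let $\bar r_j=r_j^*$ and assume (5). Since $\ln(1+u)<u$ for $u>0$, we have $s_{ij}(p)<p\,r_j^*/p_j^*$ for $p>0$. Therefore
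$$s_{ij}(p)-\lambda_jp<s_{ij}(p)\,\gamma_j/r_j^*\le\gamma_ja_{ij}\Delta_{ij}(p).\qquad∎$$

The proof of (b) also gives the sufficiency half of [2, Theorem 1]. Condition 2 there says precisely that the scheduled user's normalized payoff never exceeds its expected charge.

## 4. Relation to the printed statements

**Theorem 1 of [1], read literally.** Its definition of feasibility asks only for a TDMA policy with the given rates that meets the requirements. However its nonnegative constants are indexed or normalized, its conditions imply (1), and hence $n\varepsilon\le1$. Part (a) with zero stakes then proves it exactly as printed.

For self-interested users, our statement fixes four points.

- **The normalizer.** Theorem 1 of [1] does not define $\bar r_j$. The later definition $\bar r_j=R_j^{\min}/\mu_j$ is circular, but implies $\bar r_j\ge r_j^*$. Proposition 2 shows that no such choice guarantees deviation-proofness.
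- **The indices.** Where [1] prints $\mu_i=\max_{j\ne i}(1-q_i)a_{ij}$, we use the transposed formula of [2].
- **Convergence.** We read the bound in expectation, as [1] defines average throughput.
- **The distance.** We use the $d_i$ defined in the text of [1]. Its pseudocode displays a different expression.

First, condition (4) cannot be weakened.

**Proposition 1.** *Assume (C1), (C2) and $\mu_i>0$, and let $p_j^*$ be interior to $\mathcal P_j$. If (4) fails at $(i,j,p)$, then LDF is not deviation-proof.*

*Proof.* After any history, user $i$'s continuation share is at least $\mu_i>0$. So there are arbitrarily large $T$ with
$$\omega:=\varepsilon\delta^T\Pr(i\text{ is scheduled in slot }T)>0.$$
Let $j$ use power $p$ in slot $T$ if $i$ is scheduled then, and a constant rate $r>0$ in its own slots. By the lemma, its own slots have total weight $\tau=x_j-\omega a_{ij}\Delta_{ij}(p)$.

Choose $r$ so that $\tau r+\omega s_{ij}(p)=R_j^{\min}$. Then $r=r_j^*+O(\omega)$, which is admissible for small $\omega$, and $r-\lambda_j\varphi_j(r)=\gamma_j+O(\omega^2)$. Hence
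$$\lambda_j(P_j^*-P_j)=\omega\big[s_{ij}(p)-\lambda_jp-\gamma_ja_{ij}\Delta_{ij}(p)\big]+O(\omega^2),$$
which is positive for large $T$. ∎

Second, changing the policy does not rescue the printed constants.

**Proposition 2.** *There is a network satisfying both conditions, for either order of the indices and all $\bar r_j\ge r_j^*$, in which no TDMA policy with rates $r^*$ meets the requirements and is deviation-proof.*

*Proof.* Take two users with $\delta=0.9$, $\sigma_j^2=1$, $g_{11}=1/8$ and all other gains equal to $1$. Let
$$\mathcal P_1=[0,8],\quad\mathcal P_2=[0,63],\quad r^*=(1,6),\quad R^{\min}=(\tfrac12,3).$$
Then $p^*=(8,63)$ and $x=(\frac12,\frac12)$.

Receiver 2 has bounded measurement error and a threshold so high that it never raises an alarm. Receiver 1 has threshold $1$ and a symmetric error $\xi$ with
$$\Pr(|\xi|\le p)=\tfrac13\log_2(1+p/9)\qquad(0\le p\le63).$$
Thus $q=(\frac12,0)$, $s_{12}(p)=\log_2(1+p/9)$, $\Delta_{12}=s_{12}/6$, and $\Delta_{21}(p)=1$ for $p>0$.

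For $\bar r\ge r^*$ we get $a_{12}\le1$ and $a_{21}\le\log_2(65/64)<0.03$. In either order of the indices, each $\mu_j\le\frac12$ and the left side of (1) is at most $0.25+0.9\cdot0.53<1$. Both conditions hold.

Suppose a policy as in the statement exists. Both time shares must equal $\frac12$. So someone transmits after every history of positive probability, and $P_2=63/2$. Let $w(h)$ be user 2's continuation share after such a history $h$.

Suppose user 1 transmits at $h$. By using power $9$ there, user 2 obtains throughput $1$ and raises the alarm probability by $\frac16$. This changes $R_2$ by a positive multiple of
$$\varepsilon-\delta\big(w(h0)-w(h1)\big).$$
If this were nonnegative, user 2 could lower its power in its own slots, if necessary, until $R_2=3$, without affecting the signals. Its energy per bit would be at most $63/6$ in those slots and $9<63/6$ at $h$. This would give $P_2<63/2$, contrary to deviation-proofness. So the expression is negative, and
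$$w(h)=\tfrac\delta2\big(w(h0)+w(h1)\big)>\tfrac\varepsilon2+\delta w(h1).$$

If instead user 2 transmits at $h$, then
$$w(h)=\varepsilon+\delta w(h0)>\tfrac\varepsilon2+\delta w(h0).$$
In both cases the successor on the right has positive probability. Iterating gives $w(\varnothing)>\frac\varepsilon2\sum_t\delta^t=\frac12$, a contradiction. ∎

These rates solve the rate-selection program for a weighted-sum criterion: choose the weights so that the two partial derivatives of the convex function $F$ agree at $x$. The example therefore also refutes the printed deviation claim in [1, Theorem 3].

The same network, with $\bar r=r^*$, shows why the indices and the convergence bound must be read as above.

- The printed indices admit $R^{\min}=(\frac34,\frac32)$. But user 2 secures throughput at least $3$ by always using power $63$, so even (b) would fail.
- Under LDF with $x=(\frac12,\frac12)$, on the alarm-free path, user 2 is charged $1$ in its own slots and $-\frac12$ in the others. By (6) its realized share is $\frac23$, so its realized throughput tends to $4$ rather than $3$. Every finite part of this path has positive probability, so the convergence bound does not hold almost surely.
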